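\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.25in]{geometry}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mp}{\partial_+\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\Mhat}{\widehat{\mathfrak{M}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Deligne--Mumford compactifications as homotopy pushouts, one surface at a time}
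\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deshmukh proved that three properads of Riemann surfaces, among them the Deligne--Mumford properad, are homotopy pushouts along properads of disks and annuli. We give a short proof of all three statements. We show that the squares are already homotopy pushouts on germs of families. There the topology of the moduli spaces plays no role, and the assertion is that the ways of cutting up a single surface form a contractible category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}
Kontsevich \cite{K} proposed that a two-dimensional topological field theory (TFT) should extend over the Deligne--Mumford compactification once its circle action has been homotopically trivialized. For operations of genus zero with one output, versions of this were proved for chain complexes in \cite{DCV,KMS} and for spaces by Drummond-Cole \cite{DC}. Oancea and Vaintrob \cite{OV} treated all genera, still with one output. Tu \cite{T} proved a homological version for modular operads. Steinebrunner's lectures \cite{S} describe a general theory of modular $\infty$-operads, in progress with Barkan.

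The statement for surfaces with any number of outputs is due to Deshmukh \cite{D}, and his is the only proof of it that we know. It resolves the properads by bar constructions, and compares their pushout with the moduli space over nested families of open sets by explicit simplicial homotopies. In two of the three cases it first replaces the moduli spaces by spaces of surfaces with weighted marked points. The proof given here needs none of these devices. From \cite{D} we use only the definitions.

\subsection{Properads}
A properad has operations with $n_-$ inputs and $n_+$ outputs, which compose along connected directed acyclic graphs. Following \cite{D}, we work with \emph{io-properads}, in which the arity $(n_-,n_+)=(0,0)$ is absent.

The \emph{Deligne--Mumford properad} $\Mbar$ consists of connected stable nodal Riemann surfaces with analytically parametrized input and output boundary circles. They compose by gluing and stabilizing. It has the following subproperads:
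\begin{itemize}
\item the \emph{TFT-properad} $\M$ of smooth surfaces;
\item the \emph{$\partial_+$TFT-properad} $\Mp$ of smooth surfaces with at least one output;
\item the \emph{symplectic properad} $\Mhat$ of surfaces with an output on every irreducible component.
\end{itemize}
We write $\Mbar^{unst}$, $\M^{unst}$, $\Mp^{nop}$ and $\Mhat^{unst}$ for the subproperads of disks and annuli in these four properads, nodal annuli included. Finally, $\M^{nop}$ is $\M^{unst}$ without the annuli that have two inputs.

\subsection{Statements of the Theorems}
\begin{theorem}[Deshmukh]\label{thm:main}
Both of the following squares of inclusions are homotopy pushouts of io-properads:
\[
(1)\quad
\begin{tikzcd}
\Mp^{nop} \ar{r}\ar{d} & \M^{nop}\ar{d}\\
\Mp \ar{r} & \M
\end{tikzcd}
\qquad\qquad
(2)\quad
\begin{tikzcd}
\M^{unst} \ar{r}\ar{d} & \Mbar^{unst}\ar{d}\\
\M \ar{r} & \Mbar
\end{tikzcd}
\]
\end{theorem}

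\begin{theorem}[Deshmukh]\label{thm:hat}
The following square of inclusions is a homotopy pushout of io-properads:
\[
\begin{tikzcd}
\Mp^{nop} \ar{r}\ar{d} & \Mhat^{unst}\ar{d}\\
\Mp \ar{r} & \Mhat
\end{tikzcd}
\]
\end{theorem}

\subsection{Properads in Stacks}
The spaces of operations of $\Mbar$ are stacks, and the theorems refer to their homotopy types. We regard all the properads above as properads in stacks, and prove the stronger statement that the squares are pushouts on every stalk. A stalk is a groupoid of germs of families and carries no topology. Contractibility of homotopy fibers can therefore be checked one germ at a time, and no homotopy has to be made continuous in the surface.

Several of the ideas come from elsewhere. Cutting along small circles around the nodes is the central geometric idea of \cite{OV} and \cite{D}, and trading a trace for a copairing and a unit underlies \cite[\S6]{D}. Grady and Pavlov \cite{GP} use stalks and cuts to study bordism categories. Contracting a finite subcomplex by means of a cut that avoids it is a standard move in the theory of cobordism categories; see for instance \cite{GRW}. Proposition~\ref{prop:formula} is an instance of the formula for operadic left Kan extensions \cite[\S3.1]{HA}, \cite{BB}. Lemma~\ref{lem:prune} is in the spirit of Fresse's treatment of nullary operations \cite{F}.

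\subsection{Outline of the paper}
Section~\ref{sec:prop} gives a criterion for a square of properads to be a pushout, and Section~\ref{sec:germs} shows that it may be applied stalkwise. Both sections are formal. Section~\ref{sec:surf} translates the criterion into a statement about cuts. This statement is proved for Theorem~\ref{thm:hat} in Section~\ref{sec:hat}, and for the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:tft} and~\ref{sec:dm}.

\section{An Overview of Properads}\label{sec:prop}

\subsection{Graphs}
By a \emph{graph} we mean a finite connected directed graph with at least one vertex, at least one leg, and no directed cycle. Its input legs and its output legs are ordered, as are the inputs and the outputs of each vertex. An automorphism that preserves the orderings fixes a leg, so it is the identity.

For a collection of spaces $X(n_-,n_+)$, with $(n_-,n_+)\ne(0,0)$, put
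\[
\GG X(n_-,n_+)=\coprod_{G}\ \prod_{v\in G}X(|in(v)|,|out(v)|),
\]
where $G$ runs over the graphs with $n_-$ input and $n_+$ output legs. Substitution of graphs into vertices makes $\GG$ a monad, and its algebras are the io-properads. Units are not part of the structure.

These are the algebras over a colored operad in sets whose symmetric groups act freely. For such an operad, the algebras form a model category with aritywise weak equivalences \cite[Theorem 2.1]{BM}, and this model category presents the $\infty$-category of algebras in spaces \cite[Theorem 7.11]{PS}. From now on a \emph{properad} is an object of this $\infty$-category, and all colimits are homotopy colimits. The forgetful functor to collections is conservative, preserves sifted colimits, and has left adjoint $\GG$ \cite[\S3.1.3, \S3.2.3]{HA}.

\subsection{Pushouts of properads}
Consider a commutative square of properads
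\begin{equation}\label{eq:square}
\begin{tikzcd}
R \ar{r}\ar{d} & Q\ar{d}\\
P \ar{r} & N.
\end{tikzcd}
\end{equation}
Order the three letters $P,Q,R$ by $R<P$ and $R<Q$. A \emph{labeled graph} is a graph $G$ with a letter $\lambda(v)$ at each vertex. A morphism $(G,\lambda)\to(G',\lambda')$ is a \emph{contraction}, that is, a presentation of $G$ as the result of substituting a graph into each vertex of $G'$, such that $\lambda(v)\le\lambda'(v')$ whenever $v$ lies over $v'$. A contraction of $G$ is determined, up to unique isomorphism, by the set of edges that it keeps.

Composition in $P$, $Q$ and $R$ makes
\[
F(G,\lambda)=\prod_{v\in G}\lambda(v)(|in(v)|,|out(v)|)
\]
a functor on labeled graphs. Let $\Phi(n_-,n_+)$ be its colimit over the labeled graphs with $n_-$ input and $n_+$ output legs. Composition in $N$ gives a natural map of collections $\Phi\to N$.

\begin{definition}
Suppose that $P,Q,R$ take values in sets and $N$ in groupoids, and let $\Sigma$ be an operation of $N$. A \emph{decomposition} of $\Sigma$ consists of a labeled graph $(G,\lambda)$, an element of $F(G,\lambda)$, and an isomorphism from the composite of this element to $\Sigma$. The coordinates of the element are called the \emph{pieces}. Decompositions form a category $\cC(\Sigma)$, whose morphisms are the morphisms of labeled graphs compatible with these data.
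\end{definition}

The colimit of a set-valued functor is the nerve of its category of elements, and colimits of spaces commute with taking homotopy fibers. Hence the nerve of $\cC(\Sigma)$ is the homotopy fiber of $\Phi\to N$ over $\Sigma$.

\begin{proposition}\label{prop:formula}
The map $\Phi\to P\sqcup_RQ$ is an equivalence of collections. In particular, if $P,Q,R$ take values in sets, $N$ takes values in groupoids, and every $\cC(\Sigma)$ is contractible, then \eqref{eq:square} is a pushout.
\end{proposition}

\begin{proof}
As functors of the span $P\leftarrow R\to Q$, both sides preserve geometric realizations, since these commute with finite products and with colimits. By the monadic resolution \cite[\S4.7.3]{HA}, every span is a geometric realization of free spans
\[
\GG(X_R\sqcup X_P)\leftarrow\GG X_R\to\GG(X_R\sqcup X_Q).
\]
Every space is a geometric realization of sets, so it suffices to treat a free span on collections of sets.

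The pushout is then $\GG(X_R\sqcup X_P\sqcup X_Q)$. An element of it is a graph $H$ with a generator at each vertex. Label each vertex by the subscript of its generator. Since $H$ has no automorphisms, a decomposition of this element is the same as a morphism of labeled graphs with source $H$. So $\cC(H)$ has an initial object, and all homotopy fibers are contractible.
\end{proof}

To prove contractibility we use two elementary facts. A natural transformation gives a homotopy on nerves. A nonempty category is contractible if the inclusion of every \emph{finite subcategory}, by which we mean a full subcategory on finitely many objects, is null-homotopic.

\section{Homotopy types and germs}\label{sec:germs}

Consider the site of subspaces of Euclidean spaces, with continuous maps and open covers. For a presheaf $X$ of spaces or of properads on this site, and a point $b$ of an object $B$, put
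\[
\Sing X=\colim_{[n]\in\Delta^{op}}X(\Delta^n),\qquad X_b=\colim_{b\in U\subset B}X(U),
\]
where $U$ is open. Both colimits are sifted, so for properads they are computed aritywise. If $X$ is a topological space or a topological stack, $\Sing X$ is its singular complex, which represents its weak homotopy type \cite{CN}.

\begin{lemma}\label{lem:stalk}
A map of presheaves of spaces that is an equivalence on all stalks induces an equivalence on $\Sing$.
\end{lemma}

\begin{proof}
Such a map is a local weak equivalence. By \cite[Theorem 6.2]{DHI}, the local weak equivalences are the equivalences of the localization of presheaves at the maps $\colim U_\bullet\to B$, for hypercovers $U_\bullet\to B$. A colimit-preserving functor that inverts these maps therefore inverts all local weak equivalences.

The functor $\Sing$ preserves colimits. It inverts these maps by \cite[\S4]{DI}, which says that $\operatorname{hocolim}U_\bullet\to B$ is a weak equivalence for every hypercover of a topological space, locally split maps being allowed as covers.
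\end{proof}

\begin{proposition}\label{prop:germs}
If a square of presheaves of properads is a pushout on every stalk, then it is a pushout after applying $\Sing$.
\end{proposition}

\begin{proof}
Write the square as \eqref{eq:square}, and let $X$ be the presheaf $B\mapsto P(B)\sqcup_{R(B)}Q(B)$. Colimits commute with colimits, so
\[
X_b\simeq P_b\sqcup_{R_b}Q_b,\qquad \Sing X\simeq\Sing P\sqcup_{\Sing R}\Sing Q.
\]
By hypothesis $X\to N$ is an equivalence on stalks. Apply Lemma~\ref{lem:stalk} in each arity.
\end{proof}

\section{Properads of Riemann surfaces}\label{sec:surf}

\subsection{Families and germs}
A \emph{family} over $B$ is a proper map $\Sigma\to B$ whose fibers are connected nodal Riemann surfaces with parametrized boundary. It is covered by charts over open sets $U\subset B$, with continuous and fiberwise holomorphic transition maps. The charts are of three kinds:
\begin{itemize}
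\item products of $U$ with an open subset of $\mathbb C$;
\item plumbing charts $\{(u,z,w): zw=t(u),\ |z|,|w|<1\}$, with $t$ continuous;
\item collars $U\times\{r<|z|\le1\}$, in which $z$ or $1/z$ parametrizes a boundary circle.
\end{itemize}
The groupoid $\Mbar(n_-,n_+)(B)$ consists of the families whose fibers have finite automorphism groups, with $n_-$ ordered inputs and $n_+$ ordered outputs. The other properads are the subpresheaves defined by the fiberwise conditions of the introduction. The theorems concern the properads obtained from these by applying $\Sing$.

\begin{remark}
In \cite{D}, annuli of modulus zero are added to provide strict units. We omit them, which changes nothing up to weak equivalence. Indeed, gluing on a round annulus of modulus $t\in[0,1]$ deforms the larger space of annuli into the smaller one, and keeps the smaller one inside itself.
\end{remark}

An object of the stalk at $b$ is a \emph{germ} of families, and its fiber over $b$ is the \emph{central fiber}. From now on all surfaces are germs at a fixed $b$. Topological words such as ``disk'', ``disjoint'' and ``interior'' refer to central fibers. By properness, a germ with smooth central fiber is smooth, and closed subsets that are disjoint in the central fiber are disjoint near it.

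\subsection{Gluing and cutting}
A \emph{cut} in $\Sigma$ is a germ of fiberwise holomorphic open embeddings of $U\times\{r<|z|<1/r\}$ into the interior of $\Sigma$, remembered only along $|z|=1$. Its orientation makes it an output for one side and an input for the other, and we regard it as directed from the first side to the second. Replacing $z$ by $1/z$ reverses the direction. Cutting along finitely many disjoint cuts turns their charts into collars, so it yields germs of families, and it is inverse to gluing.

Gluing stable surfaces may create unstable spheres. Composition in $\Mbar$ is gluing followed by \emph{stabilization}, the unique map to a stable family that successively collapses these spheres and is an isomorphism elsewhere. Stabilizing some of the parts before gluing does not change the result. This is the associativity of composition in $\Mbar$.

\subsection{What has to be proved}
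Name the corners of any of our three squares as in \eqref{eq:square}, and pass to stalks. In each case $R=P\cap Q$. Every irreducible component of a surface in $P$ or $Q$ has a parametrized boundary circle, so such a surface has no automorphisms. Thus $P,Q,R$ take values in sets. By Propositions~\ref{prop:formula} and~\ref{prop:germs}, each of the three assertions follows from this one:
\begin{equation}\label{eq:goal}
\cC(\Sigma)\text{ is contractible for every germ }\Sigma\text{ in }N.
\end{equation}

In $\M$ and $\Mhat$ every irreducible component has boundary, so gluing never calls for stabilization. For these two values of $N$, the category $\cC(\Sigma)$ is therefore equivalent to the following poset. An element is a finite set of disjoint cuts with acyclic dual graph, together with a label on each piece naming a properad that contains it. We have $x\le y$ if every cut of $y$ is a cut of $x$, and the label of each piece of $x$ is at most the label of the piece of $y$ containing it.

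\subsection{Necks}\label{sec:necks}
Let $N$ be $\Mhat$ or $\Mbar$. Choose disjoint plumbing charts at the nodes of the central fiber of $\Sigma$. For small $\eps>0$, the \emph{neck} $\{|z|,|w|\le\eps\}$ in such a chart is a nodal annulus. Direct its two boundary cuts out of the neck.

Cutting along all these circles gives a decomposition $x_\eps$ of $\Sigma$, in which the necks are labeled $Q$ and the other pieces $P$. Its graph is acyclic, because every edge runs from a neck to a piece that is not a neck. The other pieces are smooth. If $\Sigma$ is in $\Mhat$, each of them has an output, so they do lie in $P$.

\section{From the $\partial_+$TFT-properad to the symplectic properad}\label{sec:hat}

Here $P=\Mp$, $Q=\Mhat^{unst}$, $R=\Mp^{nop}$ and $N=\Mhat$.

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
Let $\cK$ be a finite subposet of $\cC(\Sigma)$. Choose $\eps$ so small that the necks miss all the cuts occurring in $\cK$. For $x\in\cK$, each neck then lies in a piece of $x$ that is a nodal annulus with two outputs, labeled $Q$. Removing the neck from this piece leaves two smooth annuli, each with one input and one output.

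Let $x'$ be obtained from $x$ by adding the boundary cuts of the necks. Label the necks $Q$, and let every other piece inherit its label from $x$, with $Q$ lowered to $R$. This is allowed, because those pieces are smooth. The map $x\mapsto x'$ is order-preserving, and
\[
x\ \ge\ x'\ \le\ x_\eps .
\]
So the inclusion of $\cK$ is null-homotopic, which proves \eqref{eq:goal}.
\end{proof}

\section{From the $\partial_+$TFT-properad to the TFT-properad}\label{sec:tft}

Here $P=\Mp$, $Q=\M^{nop}$, $R=\Mp^{nop}$ and $N=\M$. Call a disk a \emph{cup} if its boundary is an output, and a \emph{cap} if it is an input. Then $R$ consists of the cups and the annuli with at least one output, and $Q$ consists of these together with the caps. We show that the identity of $\cC(\Sigma)$ factors, up to homotopy and on finite subposets, through a contractible poset of disks.

\subsection{The poset of disks}
We consider disks in the interior of $\Sigma$ that are bounded by cuts. We say that $d$ \emph{lies in} $d'$, or that $d'$ \emph{contains} $d$, if they are bounded by the same cut or if $d$ is in the interior of $d'$.

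Let $\cD$ be the set of finite sets $D$ of disjoint such disks, where $D$ is required to include a cap if $\Sigma$ has no output. Equivalently, the complement of the disks is required to be in $P$. Put $D\le D'$ if
\begin{enumerate}
\item[(i)] every disk of $D$ lies in a disk of $D'$;
\item[(ii)] every disk of $D'$ contains at most one disk of $D$;
\item[(iii)] every cap of $D'$ contains a cap of $D$.
\end{enumerate}

\begin{lemma}\label{lem:disks}
The poset $\cD$ is contractible.
\end{lemma}

\begin{proof}
Take a finite subposet. The boundary of $\Sigma$ is nonempty, so close to it we can choose a cup $e^+$ that misses all the disks occurring in the subposet. Choose a cap $e$ in the interior of $e^+$.

For each disk $d$ that occurs, choose a slightly larger cup $d^+$ by pushing its boundary outward in its chart. If the enlargements are small enough, they miss $e^+$, disjoint disks stay disjoint, and $d^+$ lies in $d'^+$ whenever $d$ lies in $d'$. Put $D^+=\{d^+:d\in D\}$. Then
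\[
D\ \le\ D\cup\{e^+\}\ \ge\ D\cup\{e\}\ \le\ D^+\cup\{e\}\ \ge\ \{e\}
\]
is a zigzag of order-preserving maps from the inclusion to a constant map.
\end{proof}

For a poset $\mathcal A$, let $\sd\mathcal A$ be the poset of its nonempty finite chains, ordered by reverse inclusion. This is the barycentric subdivision, and $\min\colon\sd\mathcal A\to\mathcal A$ is a homotopy equivalence.

Given a chain $c=(D_0<\dots<D_k)$ in $\cD$, cut $\Sigma$ along the boundaries of all its disks. Label the disks of $D_0$ by $Q$, the complement of the disks of $D_k$ by $P$, and all remaining pieces by $R$.

This is a decomposition $s(c)$. Indeed, its dual graph is a tree. By (i) and (ii), the disks lying in a given disk of $D_k$ are nested. By (iii), no annulus between two consecutive ones has two inputs, and the innermost one is a cup unless it belongs to $D_0$. So the remaining pieces are in $R$.

Passing to a subchain removes cuts and enlarges the regions labeled $P$ and $Q$. Hence $s\colon\sd\cD\to\cC(\Sigma)$ is order-preserving.

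\subsection{Proof of Theorem~\ref{thm:main}(1)}
Let $\cK$ be a finite subposet of $\cC(\Sigma)$. Choose a thin collar of one boundary circle of $\Sigma$ that misses all cuts in $\cK$. Cutting it off, as an annulus with one input and one output labeled $R$, is an order-preserving map that lies below the inclusion. So we may assume that this collar is a piece labeled $R$ in every $x\in\cK$.

A component of the union of the $Q$-labeled pieces of $x$ is a chain of disks and annuli with nonempty boundary. It is a disk if it has a disk among its pieces, in which case it has exactly one, and otherwise it is an annulus. Let $\delta(x)$ be the set of those components that are disks. None of them is all of $\Sigma$, because of the collar, so they are bounded by cuts.

We claim that $\delta$ is an order-preserving map $\cK\to\cD$. Suppose first that $\Sigma$ has no output. Merge the pieces in each disk of $\delta(x)$. The resulting graph is still acyclic, so some piece has no output. This piece is not in $P$, so it is a cap labeled $Q$, and it belongs to $\delta(x)$. Thus $\delta(x)\in\cD$.

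Now let $x\le y$. A component of the $Q$-labeled region of $y$ is a chain of pieces of $x$ labeled $Q$ or $R$, and at most one of them is a disk. Each disk of $\delta(x)$ lies in such a component and has a disk among its pieces. This gives (i) and (ii). Suppose that the component is a cap. No annulus of $Q$ has two inputs, so all cuts of $x$ in the chain are directed towards its disk piece. That piece is therefore a cap, its label is $Q$, and the disk of $\delta(x)$ containing it is a cap. This gives (iii) and proves the claim.

Let $x^\flat\le x$ be obtained by lowering $Q$ to $R$ on all pieces outside the disks of $\delta(x)$. The pieces affected are annuli of $Q$, so they are in $R$. By (i), the map $x\mapsto x^\flat$ is order-preserving. For a chain $c=(x_0<\dots<x_k)$ in $\cK$, with image $\delta(c)$ in $\sd\cD$, we have
\[
x_0\ \ge\ x_0^\flat\ \le\ s(\delta(c)).
\]
For the second inequality, note that every cut of $s(\delta(c))$ is a cut of some $x_i$, and hence of $x_0$. The $Q$-labeled pieces of $x_0^\flat$ lie in the disks of $\delta(x_0)$. Its $P$-labeled pieces lie in $P$-labeled pieces of $x_k$, and hence outside the disks of $\delta(x_k)$.

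So the composite $\sd\cK\xrightarrow{\ \simeq\ }\cK\to\cC(\Sigma)$ is homotopic to a map that factors through $\sd\cD$. By Lemma~\ref{lem:disks} it is null-homotopic. The image of $s$ shows that $\cC(\Sigma)$ is nonempty, and \eqref{eq:goal} follows. \qed

\section{From the TFT-properad to the Deligne--Mumford properad}\label{sec:dm}

Here $P=\M$, $Q=\Mbar^{unst}$, $R=\M^{unst}$ and $N=\Mbar$. The pieces of a decomposition $x$ now glue to a possibly unstable surface $\Sigma_x$, with a stabilization map $\sigma_x\colon\Sigma_x\to\Sigma$. We first discard the decompositions that have disks among their pieces. After that, collapsing happens only over the nodes of $\Sigma$, and the argument of Section~\ref{sec:hat} applies.

\subsection{Removing disks}
Call an edge of a decomposition \emph{trivial} if it separates the graph and, on one side of it, there are no legs and the pieces glue to a surface of arithmetic genus zero. An edge kept by a morphism is trivial in the source if and only if it is trivial in the target.

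An edge that bounds a disk piece is trivial. Conversely, a trivial edge cuts off a tree of genus zero pieces, and a piece of this tree farthest from the edge is a disk. Every disk in $\Mbar$ is smooth, so it belongs to $R$ and may carry any label.

Let $\cC_k\subset\cC(\Sigma)$ be the full subcategory of decompositions with at most $k$ trivial edges.

\begin{lemma}\label{lem:prune}
The inclusion $\cC_0\subset\cC(\Sigma)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
It suffices to treat $\cC_{k-1}\subset\cC_k$ for $k\ge1$. Let $\cC_k'\subset\cC_k$ be the full subcategory of objects that lie in $\cC_{k-1}$ or have all their disk pieces labeled $R$.

For $x\in\cC_k\setminus\cC_{k-1}$, let $\rho(x)$ be $x$ with all disk pieces relabeled $R$. On $\cC_{k-1}$ put $\rho(x)=x$. If $x\to y$ is a morphism in $\cC_k$ and $y\notin\cC_{k-1}$, then no trivial edge is contracted, so every disk piece of $y$ is a single piece of $x$. It follows that $\rho$ is a functor $\cC_k\to\cC_k'$. It is the identity on $\cC_k'$ and has a natural transformation $\rho(x)\to x$. So $\cC_k'\subset\cC_k$ is a homotopy equivalence.

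By Quillen's Theorem A \cite{Q}, it remains to show that the category $x/\cC_{k-1}$ is contractible for every $x\in\cC_k'$. If $x\in\cC_{k-1}$, it has an initial object. Otherwise it is equivalent to the poset of labeled contractions $y$ of $x$ in which at least one trivial edge is contracted.

Choose a disk piece $d$ of $x$, bounded by the edge $e$. Its label is $R$. If $y$ keeps $e$, then $d$ is a piece of $y$. In that case, let $y_1$ be $y$ with $d$ relabeled $R$. Let $y_2$ be $y_1$ with $e$ contracted, the merged piece taking the label of the neighbor of $d$. If $y$ contracts $e$, put $y_1=y_2=y$.

Both maps are order-preserving. The only case to check is $y\le z$ where $y$ keeps $e$ and $z$ does not, and then $y_1\le y_2\le z$. Write $x/e$ for $x$ with $e$ contracted in the same way. The zigzag
\[
y\ \ge\ y_1\ \le\ y_2\ \ge\ x/e
\]
stays in the poset and contracts it.
\end{proof}

\begin{lemma}\label{lem:chains}
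Let $x\in\cC_0$. In the central fiber, $\sigma_x$ only collapses chains of spheres to nodes, and every piece that meets one of these spheres is a smooth or nodal annulus.
\end{lemma}

\begin{proof}
If $x$ has only one piece, nothing is collapsed. Otherwise no piece is a disk. An irreducible component of $\Sigma_x$, with its nodes removed, is glued along circles from smooth pieces and from halves of nodal annuli, which are punctured disks. Each of these has Euler characteristic at most $0$, with equality only for annuli and punctured disks.

An unstable component is a sphere with one or two nodes, so with its nodes removed it has Euler characteristic $1$ or $0$. It must therefore have two nodes and be glued from annuli and punctured disks. Collapsing chains of such spheres leaves all other components stable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
By Lemma~\ref{lem:prune}, it suffices to show that $\cK\to\cC(\Sigma)$ is null-homotopic for every finite subcategory $\cK\subset\cC_0$.

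By Lemma~\ref{lem:chains}, for $x\in\cK$ each cut of $\Sigma_x$ coming from an edge of $x$ is either collapsed to a node of $\Sigma$ or mapped isomorphically away from the nodes. Choose $\eps$ so small that the necks of Section~\ref{sec:necks} miss the images of all cuts of the second kind, for all $x\in\cK$. The boundary cuts of the necks then lift to cuts in $\Sigma_x$, disjoint from the old ones. Each lies in a nodal annulus of $x$ and is parallel to one of its boundary circles.

Let $x'$ be obtained from $x$ by adding these cuts. Call a piece of $x'$ \emph{inner} if $\sigma_x$ maps it into a neck, and \emph{outer} otherwise. The outer pieces are smooth. By Lemma~\ref{lem:chains}, the inner pieces over each neck form a chain of annuli.

The graph of $x'$ is acyclic. A directed cycle cannot enter one of these chains, because both end cuts are directed outward, and it cannot stay inside one. A directed cycle of outer pieces would give a directed cycle in $x$.

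Let each piece of $x'$ inherit its label from $x$, but lower $P$ to $R$ on inner pieces and $Q$ to $R$ on outer pieces. This is allowed, because every piece affected is a smooth disk or annulus. There are now two morphisms
\[
x\ \longleftarrow\ x'\ \longrightarrow\ x_\eps .
\]
The first contracts the new edges, and the second contracts the old ones. For the second, the outer pieces have labels at most $P$, and they glue to the complement of the necks because $\sigma_x$ is an isomorphism there. The inner pieces have labels at most $Q$, and they glue to the preimages of the necks, which stabilize to the necks.

It remains to check naturality. A morphism $x\to y$ in $\cK$ glues and stabilizes some pieces. It induces a map $\Sigma_x\to\Sigma_y$ over $\Sigma$, which is an isomorphism near the new cuts and preserves the distinction between inner and outer. Contracting the same edges thus carries the pieces of $x'$ to those of $y'$. Both rules for lowering labels are order-preserving, so we obtain a morphism $x'\to y'$. A morphism of decompositions is determined by its contraction of graphs. Hence $x\mapsto x'$ is a functor, and the two morphisms above are natural.

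So the inclusion of $\cK$ is homotopic to the constant functor at $x_\eps$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
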